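\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{example}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\gn}[1]{\mathsf{G}_{#1}}
\newcommand{\sn}[1]{\mathsf{S}_{#1}}
\newcommand{\gfin}{\mathsf{G}_{\mathrm{fin}}}
\newcommand{\One}{\textsc{One}}
\newcommand{\Two}{\textsc{Two}}

\title{A short proof that the bounded tightness games are distinct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a point $x$ of a topological space and a positive integer $k$. Two
players take turns: the first names a set with $x$ in its closure, and
the second keeps at most $k$ points of that set. After infinitely many
innings, the second player wins if the points kept have $x$ in their
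closure.

Aurichi, Bella and Dias proved that different values of $k$ give
non-equivalent games. We give a short proof of their theorem, using a
space defined from a graph on $\omega$. The only tool is the pigeonhole
principle, and the second player's winning strategy depends only on the
current move and the number of the inning. The case in which the number
of points allowed is unbounded is also covered.
\end{abstract}

\maketitle

\section{Introduction}

A topological space $X$ is \emph{countably tight} at $x\in X$ when each
member of $\Omega_x=\{A\subseteq X:x\in\overline{A}\}$ has a countable
subset that is again in $\Omega_x$. Selective forms of this property ask
that the countable set be gathered, a few points at a time, from a given
sequence of members of $\Omega_x$. For a function $f$ from $\omega$ to
$\NN=\omega\setminus\{0\}$, we say that $\sn{f}(\Omega_x,\Omega_x)$ holds
if, whenever $A_n\in\Omega_x$ for all $n\in\omega$, there are sets
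$F_n\subseteq A_n$ with $|F_n|\le f(n)$ and
$\bigcup_{n\in\omega}F_n\in\Omega_x$. If $f$ has constant value $k$, we
use $k$ as the subscript. The case $k=1$ is Sakai's \emph{countable strong
fan tightness} \cite{sakai}, and Garc\'ia-Ferreira and
Tamariz-Mascar\'ua \cite{gt} showed that every $k\in\NN$ gives this same
property.

In the corresponding game $\gn{f}(\Omega_x,\Omega_x)$, the sets are
revealed one by one. Inning $n\in\omega$ consists of a move
$A_n\in\Omega_x$ by player \One{} and a reply $F_n\subseteq A_n$ with
$|F_n|\le f(n)$ by player \Two{}, who wins exactly when
$\bigcup_{n\in\omega}F_n\in\Omega_x$. Allowing arbitrary finite replies
gives the game $\gfin(\Omega_x,\Omega_x)$. The notation
$\One\uparrow\mathsf{G}$ means that \One{} has a winning strategy in the
game $\mathsf{G}$, and likewise for \Two{}. Observe that a sequence
witnessing the failure of $\sn{f}(\Omega_x,\Omega_x)$ is a winning
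strategy for \One{} in $\gn{f}(\Omega_x,\Omega_x)$.

Unlike the selective properties, the games detect the value of $k$. This
is part $(a)$ of the following theorem, which collects Examples 3.4--3.6
of \cite{abd}.

\begin{thm}[Aurichi--Bella--Dias \cite{abd}]
\label{main}
\mbox{}
\begin{itemize}
\item[$(a)$]
Given $k\in\NN$, some countable space with a unique non-isolated point
$p$ satisfies both $\One\uparrow\gn{k}(\Omega_p,\Omega_p)$ and
$\Two\uparrow\gn{k+1}(\Omega_p,\Omega_p)$.
\item[$(b)$]
At some point $p$ of some space, $\Two\uparrow\gn{f}(\Omega_p,\Omega_p)$
for every unbounded $f$, while $\sn{k}(\Omega_p,\Omega_p)$ fails for every
$k\in\NN$.
\item[$(c)$]
At some point $p$ of some space, $\Two\uparrow\gfin(\Omega_p,\Omega_p)$,
while $\sn{f}(\Omega_p,\Omega_p)$ fails for every $f$.
\end{itemize}
\end{thm}

The difficulty lies in $(a)$. The only earlier proof we know of is the
one in \cite{abd}; the later work \cite{ad} quotes the result from there.
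That proof adapts an example of Scheepers \cite{sch3}. One fixes a
strategy for \One{} and takes the outcomes of its plays, called \emph{fat
branches}, as generators of the ideal of sets that do not cluster at $p$.
The win for \Two{} then takes two lemmas. The first finds, in any move of
\One{}, $k+1$ points that lie in no single fat branch. The second
maintains a growing finite set that meets each fat branch in at most $k$
points, by exchanging a suitably maximal part of that set for new points
\cite[Lemmas 3.8 and 3.9]{abd}.

From \cite{sch3} and \cite{abd} we retain the idea of letting each move
of \One{} record the earlier replies of \Two{}. The new step is to define
the topology differently: a set clusters at $p$ when it has an infinite
independent subset in a certain graph. The $k+1$ points that \Two{} needs
then exist by definition, and \Two{} has nothing to maintain or exchange.
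In fact we obtain a \emph{Markov} strategy, that is, one that uses only
the latest move of \One{} and the number of the inning.

The graph is a presentation of Rado's universal graph \cite{rado}, and we
pass to a subgraph much as Henson \cite{henson} does in constructing his
$K_n$-free graphs. Ideals defined by homogeneous sets are a familiar
device (see \cite{uzc}), and our last step is the thinning argument from
the usual proof of Ramsey's theorem. No result from any of these sources
is needed.

Section 2 proves $(a)$. Section 3 proves $(b)$ and $(c)$, for which
standard ideals suffice, and Section 4 comments on other games.

We close with some conventions. Each $n\in\omega$ is identified with
$\{0,\dots,n-1\}$. An \emph{ideal} on a countable set $D$ is a family
$\mI$ of subsets of $D$ that is closed under subsets and finite unions,
contains the finite sets, and does not contain $D$. It determines a space
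$X(\mI)=D\,\dot\cup\,\{p\}$, in which the points of $D$ are isolated and
the neighbourhoods of $p$ are the complements of the members of $\mI$.
This space is Hausdorff, $p$ is its only non-isolated point, and for
$A\subseteq D$ we have
$$
A\in\Omega_p\iff A\notin\mI.
$$
If a move of \One{} contains $p$, then \Two{} wins by picking $p$. So, in
describing strategies for \Two{}, we assume that all moves of \One{} are
subsets of $D$.

\section{An example concerning $\gn{k}(\Omega_p,\Omega_p)$ and
$\gn{k+1}(\Omega_p,\Omega_p)$}

\begin{example}
\label{ex.k}
Let $k\in\NN$. There is an ideal $\mI$ on a countable set such that, on
$X(\mI)$, \One{} has a winning strategy in $\gn{k}(\Omega_p,\Omega_p)$
and \Two{} has a winning Markov strategy in
$\gn{k+1}(\Omega_p,\Omega_p)$.
\end{example}

\begin{proof}
Assign to each $y\in\omega$ a set $P(y)\subseteq y$ in such a way that
$$
N_E=\{y\in\omega:P(y)=E\}
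$$
is infinite for every finite $E\subseteq\omega$. (List the finite subsets
of $\omega$, each infinitely often, and intersect the $y$th term with
$y$.) Define a graph on $\omega$ by \emph{joining} $x<y$ if and only if
$x\in P(y)$. A set is \emph{independent} if no two of its points are
joined. Each $N_E$ is independent, since $x\notin P(x)=P(y)$ for
$x,y\in N_E$.

Call a set \emph{narrow} if it has no independent subset of size $k+1$,
and put
\begin{align*}
D&=\{y\in\omega:P(y)\text{ is narrow}\},\\
\mI&=\{A\subseteq D:A\text{ has no infinite independent subset}\}.
\end{align*}
If $E$ is finite and narrow, then $N_E\subseteq D$ and $N_E\notin\mI$; in
particular, $D\notin\mI$. An infinite independent subset of $A\cup B$ has
infinitely many points in $A$ or in $B$, so $\mI$ is an ideal.

\begin{fact}
\label{one}
$\One\uparrow\gn{k}(\Omega_p,\Omega_p)$ on $X(\mI)$.
\end{fact}

In inning $n$, let \One{} play $N_{E_n}$, where $E_n=\bigcup_{m<n}F_m$ is
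the set of points picked so far. This move is legal provided that $E_n$
is narrow, as $E_0=\emptyset$ is. Every point of the reply
$F_n\subseteq N_{E_n}$ is joined to every point of $E_n$, so an
independent subset of $E_{n+1}=E_n\cup F_n$ lies within $E_n$ or within
$F_n$. As $|F_n|\le k$, the set $E_{n+1}$ is narrow too. Thus all the
moves are legal, and the increasing union $\bigcup_{n\in\omega}E_n$ is
narrow. It therefore belongs to $\mI$, and \One{} wins.

\begin{fact}
\label{two}
\Two{} has a winning Markov strategy in $\gn{k+1}(\Omega_p,\Omega_p)$ on
$X(\mI)$.
\end{fact}

The move $A_n$ of \One{} has an infinite independent subset, and
$P(y)\cap n$ has only finitely many possible values. So \Two{} can reply
with
\begin{center}
\emph{an independent set $F_n\subseteq A_n\setminus n$ of size $k+1$ on
which $P(y)\cap n$ is constant.}
\end{center}
These replies have the following property:
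\begin{equation}\tag{$*$}
\text{if }F_m\subseteq n,\text{ then some }x\in F_m
\text{ is joined to no point of }F_n.
\end{equation}
Indeed, the common value of $P(y)\cap n$ for $y\in F_n$ is narrow,
because $F_n\subseteq D$. Hence it omits some $x\in F_m$. For every
$y\in F_n$ we then have $x<n\le y$ and $x\notin P(y)$, which proves
$(*)$.

Now let $M_0=\omega$. Given an infinite $M_i\subseteq\omega$, take any
$m\in M_i$. Then $(*)$ applies to all sufficiently large $n\in M_i$. As
$F_m$ is finite, there are a point $x_i\in F_m$ and an infinite set
$M_{i+1}\subseteq M_i$ such that, for each $n\in M_{i+1}$, the point
$x_i$ is less than $n$ and is joined to no point of $F_n$.

If $i<j$, then $x_j\in F_n$ for some $n\in M_{i+1}$, so $x_i<x_j$ and
these two points are not joined. Thus $\{x_i:i\in\omega\}$ is an infinite
independent subset of $\bigcup_{n\in\omega}F_n$, and \Two{} wins.
\end{proof}

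\section{The games with unbounded selections}

The remaining parts of Theorem \ref{main} are easy, and we claim no
novelty for them. The space for $(b)$ is that of \cite[Example 3.7]{gt},
and the argument is that of \cite[Example 3.5]{abd}.

\begin{example}
\label{ex.f}
There is an ideal $\mI$ such that, on $X(\mI)$, we have
$\Two\uparrow\gn{f}(\Omega_p,\Omega_p)$ for every unbounded $f$, while
$\sn{k}(\Omega_p,\Omega_p)$ fails for every $k\in\NN$.
\end{example}

\begin{proof}
Write $C_n=\{n\}\times\omega$, and let $\mI$ consist of the sets
$A\subseteq\omega\times\omega$ for which $\sup_n|A\cap C_n|$ is finite.
Each column $C_n$ is in $\Omega_p$, but taking at most $k$ points from
each column yields a member of $\mI$. So $\sn{k}(\Omega_p,\Omega_p)$
fails. In inning $n$ of $\gn{f}(\Omega_p,\Omega_p)$, \Two{} can pick
$f(n)$ points of $A_n$ that lie in a single column. This wins when $f$ is
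unbounded.
\end{proof}

For $(c)$, the space used in \cite{abd} is $C_p(\mathbb{R})$. The
classical summable ideal allows a direct verification.

\begin{example}
\label{ex.fin}
There is an ideal $\mI$ such that, on $X(\mI)$, we have
$\Two\uparrow\gfin(\Omega_p,\Omega_p)$, while $\sn{f}(\Omega_p,\Omega_p)$
fails for every $f$.
\end{example}

\begin{proof}
Let $\mI=\{A\subseteq\NN:\sum_{a\in A}1/a<\infty\}$. Then \Two{} wins
$\gfin(\Omega_p,\Omega_p)$ by choosing, in inning $n$, a finite
$F_n\subseteq A_n$ with $\sum_{a\in F_n}1/a\ge n$. Given $f$, consider
the sets $A_n=\{a\in\NN:a\ge 2^nf(n)\}\in\Omega_p$. If $F_n\subseteq A_n$
and $|F_n|\le f(n)$ for all $n$, then $\sum_{a\in F_n}1/a\le 2^{-n}$, and
so $\bigcup_{n\in\omega}F_n\in\mI$.
\end{proof}

This completes the proof of Theorem \ref{main}. The diagram below shows
the outcome; in it, $f$ is unbounded and the pair $(\Omega_p,\Omega_p)$
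is omitted.
$$
\Two\uparrow\gn{k}
\ \overset{\text{\ref{ex.k}}}{\Longrightarrow}\
\Two\uparrow\gn{k+1}
\ \overset{\text{\ref{ex.f}}}{\Longrightarrow}\
\Two\uparrow\gn{f}
\ \overset{\text{\ref{ex.fin}}}{\Longrightarrow}\
\Two\uparrow\gfin
$$
The outer implications are trivial. For the middle one, \Two{} uses only
the innings $n$ with $f(n)>k$. Each label names an example in which
\Two{} has a winning strategy in the game on the right and \One{} has one
in the game on the left. Hence no two of
$\gn{1},\gn{2},\dots,\gn{f},\gfin$ are equivalent, for either player.

\section{Further directions}

Aurichi, Bella and Dias ask in \cite[Section 4]{abd} how the games
$\gn{k}(\mA,\mB)$ are related for other pairs of families. Here \One{}
plays members of $\mA$, and \Two{} tries to collect a member of $\mB$.
For open covers of Hausdorff spaces, Crone, Fishman, Hiers and Jackson
\cite{cfhj} proved that the value of $k$ makes no difference. In the
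opposite direction, the argument of Section 2 applies unchanged to a
range of pairs.

\begin{remark}
Let $k$ and $D$ be as in Example \ref{ex.k}. The proofs of Facts
\ref{one} and \ref{two} give $\One\uparrow\gn{k}(\mA,\mB)$ and
$\Two\uparrow\gn{k+1}(\mA,\mB)$ for any families $\mA$ and $\mB$ of
subsets of $D$ such that:
\begin{itemize}
\item[$\cdot$]
$\mA$ contains every infinite independent subset of $D$, and each member
of $\mA$ includes one;
\item[$\cdot$]
$\mB$ contains every subset of $D$ that has an infinite independent
subset, and contains no narrow set.
\end{itemize}
For instance, an infinite independent subset of $D$ meets each member of
$\mI$ in a finite set, and so converges to $p$. The games therefore
remain distinct if \One{} is required to play non-trivial sequences
converging to $p$.
\end{remark}

\end{document}
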